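# Shvartsman's conjecture from a single torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnier proved that the braid group of an irreducible projective complex reflection group is the quotient of a complex braid group $B$ by its centre. His proof quotes the case-by-case computation of that centre. We give a short proof that includes the computation of the centre and treats all groups at once. It uses one explicit torus in the hyperplane complement and one application of the Künneth formula. The only deep input is the asphericity of the complement.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n\ge 2$. A *reflection* is an element of $\mathrm{GL}(V)$ of finite order whose fixed space is a hyperplane, called its *mirror*. For a finite group $W$ generated by reflections, let $X\subset V$ be the complement of its mirrors. Put
$$P=\pi_1(X),\qquad B=\pi_1(X/W).$$
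A *projective reflection group* is a finite subgroup of $\mathrm{PGL}(V)$ generated by images of reflections.

**Theorem.** *Let $G\subset \mathrm{PGL}(V)$ be an irreducible projective reflection group, and let $\widehat X\subset\mathbb P(V)$ be the set of points with trivial stabilizer in $G$. Let $W\subset\mathrm{GL}(V)$ be the maximal reflection group with image $G$, and let $B$ be its braid group. Then*
$$\pi_1(\widehat X/G)\cong B/Z(B).$$

In dimension $1$ both sides are trivial for every $W$, so the assumption $n\geq 2$ loses nothing.

### Previous proofs

Shvartsman [Sh] proved the theorem for real groups and conjectured the general case, which Garnier [Ga] proved. There are two things to show about an explicit central element $\beta\in B$:
$$\text{(I)}\quad Z(B)=\langle\beta\rangle,\qquad\qquad \text{(II)}\quad \pi_1(\widehat X/G)\cong B/\langle\beta\rangle .$$
Statement (I) is the harder one. Two routes to it are known.

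1. **Case by case.** This is the route taken in [Ga]. It combines Brieskorn–Saito [BS] and Deligne [De] for real groups, Broué–Malle–Rouquier [BMR] for the infinite series and rank two, and Bessis [Be] for the remaining groups. It uses Garside theory and, for $G_{31}$, Bessis's theory of periodic braids. Garnier quotes the stronger results of Digne–Marin–Michel [DMM] on subgroups of finite index, whose proof for $G_{31}$ uses a computer.

2. **Euler characteristic.** Davis and Huang [DH, Lemma 1.7] determine the centre of the fundamental group of any aspherical central arrangement complement; see also [DLS, §5]. Together with the asphericity of $X$, this gives (I). It is the shortest earlier route that I know. Besides asphericity it needs two further theorems:
   - the Gottlieb–Rosset theorem that a finite aspherical complex whose fundamental group has a nontrivial normal abelian subgroup has Euler characteristic zero;
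   - Crapo's theorem on the nonvanishing of the beta invariant of an irreducible arrangement.

### What is new

The new contribution is the proof of (I) in Section 3. By irreducibility, $n$ mirrors *from a single $W$-orbit* can serve as coordinate hyperplanes. A pure braid that is central in $B$ winds equally often around these $n$ mirrors. A coordinate torus then shows that these winding numbers determine it.

This replaces the case analysis of the first route, and it removes both additional theorems from the second. The torus is a standard construction. Bounding a centre by cohomological dimension is also a known idea, used for Artin groups by Jankiewicz and Schreve [JS].

For (II) we keep Garnier's two observations: maximality of $W$ makes the discarded locus have complex codimension at least two, and projectivization gives a fibre bundle. Section 4 proves both directly. It needs no enlarged braid groups, regular elements or invariant theory. No result of [Ga] and no theorem about centres of fundamental groups is assumed.

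### Results used

Besides textbook algebraic topology and Schur's lemma, we use three facts. They hold for every finite complex reflection group $W$.

- **(F1)** $W$ acts freely on $X$ (Steinberg [St]). Hence there is an exact sequence $1\to P\to B\to W\to1$.
- **(F2)** $X$ has the homotopy type of a CW complex of dimension at most $n$. This holds for every smooth complex affine variety of dimension $n$ (Andreotti–Frankel; see [Mi, Theorem 7.2]).
- **(F3)** The universal cover of $X$ is contractible (Bessis [Be], completing work of Deligne, Nakamura and Orlik–Solomon).

Fact (F3) is deep, its published proof uses the classification of reflection groups, and I do not reprove it. Both earlier routes rest on the same work. The second quotes (F3) itself, and the first quotes further consequences of the constructions by which Bessis proves (F3). Here it is used only in Lemma 1.

## 2. Notation

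In Sections 2 and 3, $W$ is any irreducible finite reflection group. Fix a base point $v_0\in X$. The map $B\to W$ sends $b$ to $g$ when $b$ lifts to a path from $v_0$ to $gv_0$.

**The element $\beta$.** By Schur's lemma, $Z(W)$ is the group of scalars in $W$. It is therefore the group $\mu_d$ of $d$-th roots of unity for some $d$. Let $\beta\in B$ be the class of the image in $X/W$ of the path
$$t\mapsto e^{2\pi i t/d}v_0,\qquad 0\le t\le 1 .$$
For any based loop $\gamma$ in $X/W$, the homotopy $(s,t)\mapsto e^{2\pi it/d}\gamma(s)$ shows that $\beta$ commutes with $[\gamma]$. So $\beta$ is central. Its image in $W$ generates $Z(W)$, and $\beta^d\in P$ is the class of the loop $t\mapsto e^{2\pi it}v_0$.

**Winding numbers.** For a mirror $H=\ker\alpha$, let $\nu_H\colon P\to\mathbb Z$ send the class of a loop $\gamma$ to the winding number of $\alpha\circ\gamma$ around $0$. This is a homomorphism, and $\nu_H(\beta^d)=1$. If $b\in B$ has image $g\in W$, then
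$$\nu_{gH}(bub^{-1})=\nu_H(u)\qquad\text{for all }u\in P. \tag{1}$$
Indeed, let $u=[\gamma]$ and let $p$ be a path from $v_0$ lifting $b$. Then $bub^{-1}$ is represented by $p\cdot(g\gamma)\cdot p^{-1}$. The loop $g\gamma$ winds around $gH$ as often as $\gamma$ winds around $H$.

## 3. The centre

**Lemma 1.** *If $C$ is a cyclic group and $\mathbb Z^n\times C$ embeds in $P$, then $C$ is trivial.*

*Proof.* Let $Y$ be the covering space of $X$ corresponding to this subgroup. By (F2), $Y$ is homotopy equivalent to a complex of dimension at most $n$, so $H_{n+1}(Y;\mathbb Z)=0$. By (F3), $Y$ is homotopy equivalent to $(S^1)^n\times K(C,1)$. By the Künneth formula, $H_{n+1}(Y;\mathbb Z)$ therefore contains
$$H_n\big((S^1)^n\big)\otimes H_1\big(K(C,1)\big)\cong C. \qquad\square$$

**Proposition 2.** $Z(B)=\langle\beta\rangle$.

*Proof.* **Coordinates.** Take a linear form whose kernel is a mirror. Since $V^*$ is irreducible, the $W$-orbit of this form spans $V^*$, so it contains a basis $x_1,\dots,x_n$. The hyperplanes $H_i=\ker x_i$ are mirrors in a single $W$-orbit. In these coordinates $X\subset(\mathbb C^*)^n$, and the inclusion induces the homomorphism
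$$\nu=(\nu_{H_1},\dots,\nu_{H_n})\colon P\to\mathbb Z^n .$$

**The torus.** For small $\varepsilon>0$, the torus
$$T=\{\,|x_1|=\varepsilon,\ |x_2|=\varepsilon^2,\ \dots,\ |x_n|=\varepsilon^n\,\}$$
lies in $X$. Indeed, each of the finitely many mirrors has an equation $\sum_{i\ge j}a_ix_i=0$ with $a_j\neq0$, and $|a_j|\varepsilon^j>\sum_{i>j}|a_i|\varepsilon^i$ when $\varepsilon$ is small.

Join $T$ to $v_0$ by a path in $X$, and let $A\subset P$ be the image of $\pi_1(T)$. Since $T$ is a deformation retract of $(\mathbb C^*)^n$, the map $\nu$ restricts to an isomorphism $A\to\mathbb Z^n$.

**Central elements.** Let $z\in Z(B)$. Its image in $W$ is central. After multiplying $z$ by a power of $\beta$, we may therefore assume $z\in P$.

By (1), the number $\nu_H(z)$ depends only on the $W$-orbit of $H$. Hence $\nu(z)=(k,\dots,k)$ for some $k$. After multiplying $z$ by $\beta^{-dk}$, we may assume $\nu(z)=0$.

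Now $z$ commutes with $A$, and $\langle z\rangle\cap A=1$ because $\nu$ is injective on $A$. So $P$ contains $A\times\langle z\rangle$, and Lemma 1 gives $z=1$. $\square$

## 4. Proof of the theorem

**The maximal lift.** Let $W$ be the group generated by all reflections whose image lies in $G$. It maps onto $G$, so it is irreducible, and it contains every reflection group with image $G$.

It is also finite. If $r$ is one of its generating reflections, then $r^{|G|}$ is a scalar fixing a nonzero vector, so $r^{|G|}=1$. Hence $\det(W)\subset\mu_{|G|}$. Thus $W$ contains only finitely many scalars, and these form the kernel of $W\to G$. So $W$ is the maximal lift in the statement.

**Removing the extra fixed points.** Let $X_0\subset V\setminus\{0\}$ be the preimage of $\widehat X$. Its complement in $V$ is the union of the eigenspaces of the non-scalar elements of $W$. Every mirror is such an eigenspace. Conversely, suppose an eigenspace $\ker(w-\zeta)$ is a hyperplane. Then $\zeta^{-1}w$ is a reflection with image in $G$. It therefore lies in $W$, and the eigenspace is a mirror.

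Thus $X_0$ is obtained from $X$ by removing finitely many linear subspaces of real codimension at least $4$. Take $v_0\in X_0$. By general position, $X_0$ is connected and $\pi_1(X_0)\to\pi_1(X)$ is an isomorphism. By (F1), both $X_0\to X_0/W$ and $X\to X/W$ are regular coverings with group $W$. Comparing their exact sequences shows that inclusion induces an isomorphism
$$\pi_1(X_0/W)\cong B .$$

**Projectivizing.** The map $X_0/W\to\widehat X/G$ is a fibre bundle with fibre $\mathbb C^*/\mu_d$. To see this, note that each point of $\widehat X$ has an open neighbourhood $O$ that is disjoint from its translates by $G\setminus\{1\}$ and admits a continuous section $\sigma\colon O\to X_0$. Then $O$ embeds as an open subset of $\widehat X/G$, and $(y,\lambda)\mapsto W\lambda\sigma(y)$ identifies $O\times(\mathbb C^*/\mu_d)$ with its preimage.

The fibre is connected, and its fundamental group is generated by the loop defining $\beta$. The homotopy exact sequence therefore reads
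$$\mathbb Z\xrightarrow{\ 1\mapsto\beta\ }B\longrightarrow\pi_1(\widehat X/G)\longrightarrow1 .$$
By Proposition 2,
$$\pi_1(\widehat X/G)\cong B/\langle\beta\rangle=B/Z(B). \qquad\blacksquare$$

## 5. A by-product

This section is not needed for the theorem. It shows that the same torus also gives, with no computer calculation, the stronger results [DMM, Theorems 1.2 and 1.4] quoted in [Ga].

**Proposition 3.** *Let $W$ be irreducible and let $U\subset B$ be a subgroup of finite index. Then the centralizer of $U$ in $B$ is $\langle\beta\rangle$. In particular, $Z(U)\subset Z(B)$ and $Z(P)=\langle\beta^d\rangle$.*

*Proof.* Replacing $U$ by $U\cap P$, we may assume $U\subset P$. Fix a $W$-invariant Hermitian product on $V$. Let $z\in B$ centralize $U$, and let $g$ be its image in $W$.

By (1), $\nu_{gH}$ and $\nu_H$ agree on $U$, and hence on $P$. Evaluating them on a small loop around $H$ gives $gH=H$. So $g$ preserves $H$ and $H^\perp$ for every mirror $H$, and therefore commutes with every reflection of $W$. After multiplying $z$ by a power of $\beta$, we may assume $z\in P$.

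Let $H=\ker\alpha$ and $H'=\ker\alpha'$ be distinct mirrors whose normals are not orthogonal. A reflection in $H$ carries $H'$ to a third mirror containing $H\cap H'$. After rescaling $\alpha'$, this mirror is $\ker(\alpha-\alpha')$. We obtain a map
$$f=\alpha/\alpha'\colon X\to\mathbb C\setminus\{0,1\}.$$
Take an affine line $\ell$ through $v_0$ on which $\alpha'$ is constant and $\alpha$ is not. Then $f$ maps $\ell\cap X$ homeomorphically onto a cofinite subset of $\mathbb C\setminus\{0,1\}$, so $f_*$ is surjective on fundamental groups. Hence $f_*(z)$ centralizes a finite-index subgroup of a free group of rank two, and is trivial. In particular $\nu_H(z)=\nu_{H'}(z)$.

By irreducibility, any two mirrors are joined by a chain of such pairs. So all the numbers $\nu_H(z)$ are equal, and after multiplying $z$ by a power of $\beta^d$ we may assume they vanish. With $A$ as in Proposition 2, $P$ then contains $(A\cap U)\times\langle z\rangle$, and $A\cap U\cong\mathbb Z^n$. Lemma 1 gives $z=1$. $\square$
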